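\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\oP}{\overline P}
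\newcommand{\ok}{\overline\kappa}

\title{Effective characterization of algebraic tori in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a smooth affine variety of maximal Albanese dimension in positive characteristic is an algebraic torus if and only if its second logarithmic plurigenus is one. We also prove that every such variety satisfies $\oP_2\geq\ok+1$, an inequality which is sharp in odd characteristic and carries over to characteristic zero. The Albanese morphism may be inseparable or wildly ramified, and resolution of singularities is not assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Chen and Hacon \cite{CH}, the irregularity and the first two plurigenera suffice to recognize a complex abelian variety up to birational equivalence. This paper concerns the corresponding problem for open varieties in positive characteristic.

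Let $V$ be a smooth variety over an algebraically closed field $k$. A pluricanonical form on $V$ is \emph{logarithmic} if it has at most logarithmic poles along every divisor at infinity (see Section \ref{sec:log}). We use the following invariants, which are the usual ones whenever $V$ has a simple normal crossing compactification:
\begin{itemize}
\item the logarithmic plurigenus $\oP_m(V)$ is the dimension of the space of logarithmic $m$-canonical forms;
\item the logarithmic Kodaira dimension $\ok(V)$ is the transcendence degree of the field of ratios of logarithmic forms of equal weight, or $-\infty$ if all $\oP_m(V)$ with $m\geq1$ vanish.
\end{itemize}
There is a universal morphism $V\to\Alb(V)$ to a semi-abelian variety \cite{Serre}, and $V$ has \emph{maximal Albanese dimension} if this morphism is generically finite onto its image. We are interested in the following problem.

\begin{question}
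Let $V$ be a smooth variety of maximal Albanese dimension in characteristic $p>0$, with $\oP_2(V)=1$. Is $V\to\Alb(V)$ an isomorphism over the complement of a closed subset of codimension at least two? If $V$ is affine, is it a torus?
\end{question}

Over $\mathbb C$, the subject goes back to Kawamata's work \cite{Kaw} on varieties with $\ok=0$. Effective results for open surfaces are due to Mendes Lopes, Pardini and Tirabassi \cite{MLPT}. Baudin and Tirabassi \cite{BT} proved that both parts of the question have a positive answer for complex varieties of any dimension.

In characteristic $p$, Hacon and Patakfalvi \cite{HP} characterized ordinary abelian varieties. Hacon, Patakfalvi and Zhang \cite{HPZ} showed that a smooth projective variety of maximal Albanese dimension and Kodaira dimension zero is birational to an abelian variety. Effective statements were obtained by Baudin \cite{Bau}, for varieties with a Frobenius stable canonical form, and by Baudin and Martin \cite{BM} for surfaces. These results concern proper varieties, and we know of no published effective characterization of open varieties of arbitrary dimension. Two difficulties appear already for tori. The Albanese morphism may be inseparable, so that invariant volume forms pull back to zero. Moreover, a finite \'etale cover of a torus need not be a torus, as the Artin--Schreier cover $y^p-y=x$ of $\Gm$ shows.

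Our first result settles the affine case.

\begin{theorem}\label{thm:affine}
A smooth affine variety $V$ of maximal Albanese dimension over an algebraically closed field of characteristic $p>0$ is isomorphic to $\Gm^{\dim V}$ if and only if $\oP_2(V)=1$.
\end{theorem}

Affineness can be weakened. We say that $V$ \emph{has enough functions} if $k(V)$ is the fraction field of $\cO(V)$. This holds for quasi-affine varieties. It also holds if $V$ has a generically finite morphism to a torus, since functions integral over the coordinate ring of the torus are regular on $V$. Thus the next theorem covers every variety of maximal Albanese dimension whose Albanese variety is a torus.

\begin{theorem}\label{thm:char}
Let $V$ be a smooth variety of maximal Albanese dimension with enough functions, in characteristic $p>0$. If $\oP_2(V)=1$, then $\Alb(V)$ is a torus, and $V\to\Alb(V)$ is an isomorphism over the complement of a closed subset of codimension at least two.
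\end{theorem}

The main step is to show that the second plurigenus bounds the Kodaira dimension.

\begin{theorem}\label{thm:ineq}
Let $V$ be a smooth variety of maximal Albanese dimension with enough functions, over an algebraically closed field of any characteristic. Then $\ok(V)\geq0$ and
\[ \oP_2(V)\geq\ok(V)+1. \]
\end{theorem}

We have not found this inequality in the literature even over $\mathbb C$. In odd characteristic, equality occurs in every dimension $n$ and for every value $0\leq\ok\leq n$, and $\oP_2$ cannot be replaced by $\oP_1$ in any of the three theorems (Example \ref{ex:sharp}). We do not answer the first part of the question for varieties without enough functions, such as projective ones.

The paper is organized as follows. Section \ref{sec:BG} describes the behaviour of the Cartier operator along Abhyankar valuations. It also introduces the \emph{corners} of $V$, which are the valuations lying over generic monomial valuations in the toric directions of $\Alb(V)$.

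Theorem \ref{thm:ineq} is proven in Section \ref{sec:ineq}. Iterating the Cartier operator turns arbitrary poles into logarithmic ones, and it is compatible with residues at corners. Starting from a pluricanonical form of any weight, we construct in this way a bicanonical form with non-zero residue at one corner and zero residue at certain others. A suitable choice of corners makes these forms independent.

In Section \ref{sec:char} we prove Theorems \ref{thm:char} and \ref{thm:affine}. We show that the rational top forms are spanned by forms which are logarithmic up to a monomial with real exponents. If $\oP_2(V)=1$, this forces $k(V)$ to be generated by roots of monomials.

\subsection{Notations}
\begin{itemize}
\item The field $k$ is algebraically closed. Its characteristic is $p>0$, except in the last paragraph of the proof of Theorem \ref{thm:ineq}. Varieties are integral and quasi-projective.
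\item $V$ is a smooth variety of dimension $n$, with function field $K$. We set $\Omega_K\coloneqq\bigwedge^n\Omega^1_{K/k}$, and similarly for other function fields. A \emph{form of weight $m$} is an element of $\Omega_K^{\otimes m}$. A \emph{form} has weight one unless stated otherwise.
\item $F$ is the absolute Frobenius, and $C\colon\Omega_K\to\Omega_K$ is the Cartier operator. It is additive and surjective, satisfies $C(f^p\omega)=fC(\omega)$, and preserves the forms that are regular on $V$.
\item Valuations are real valued and trivial on $k$. Divisorial valuations have value group $\bZ$.
\end{itemize}

\section{Background and preliminary results}\label{sec:BG}

\subsection{Valuations and the Cartier operator}

A valuation $\nu$ of $K$ is \emph{Abhyankar} if its value group $\Gamma$ is free of some rank $\rho$ and its residue field $K_\nu$ is finitely generated of transcendence degree $n-\rho$. The material below is essentially known: compare \cite{DS} for Frobenius and Abhyankar valuations, and \cite{MN} for the value of a form. We include the short proofs.

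Choose $t_1,\dots,t_\rho\in K$ whose values are a basis of $\Gamma$. Choose also $t_{\rho+1},\dots,t_n$ of value zero whose residues are a separating transcendence basis of $K_\nu$. For $c_I\in K$, indexed by $I\in\{0,\dots,p-1\}^n$, we have
\begin{equation}\label{eq:min}
\nu\Big(\sum_I c_I^pt^I\Big)=\min_I\nu(c_I^pt^I).
\end{equation}
Indeed, the terms of minimal value have the same first $\rho$ exponents, as one sees in $\Gamma/p\Gamma$. They cannot cancel, because the residues of $t_{\rho+1},\dots,t_n$ are a $p$-basis of $K_\nu$.

Since $[K:K^p]=p^n$, it follows that $t_1,\dots,t_n$ is a $p$-basis of $K$. Hence
\[ \varpi\coloneqq\dlog t_1\wedge\dots\wedge\dlog t_n \]
generates $\Omega_K$, and
\begin{equation}\label{eq:cartier}
C\Big(\sum_I c_I^pt^I\,\varpi\Big)=c_0\,\varpi .
\end{equation}
We set $\nu(f\varpi^m)\coloneqq\nu(f)$. If this number is non-negative, we define the \emph{residue}
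\[ \Res_\nu(f\varpi^m)\coloneqq\bar f\,(\dlog\bar t_{\rho+1}\wedge\dots\wedge\dlog\bar t_n)^m\in\Omega_{K_\nu}^{\otimes m}. \]
It is non-zero exactly when the value is zero. When using residues, we fix the $t_i$ once and for all.

\begin{lemma}\label{lem:basic}
The following statements hold:
\begin{enumerate}
\item $\nu(\dlog f_1\wedge\dots\wedge\dlog f_n)\geq0$ for all $f_i\in K^*$, and the value of a form does not depend on the choice of the $t_i$;
\item $\nu(C\omega)\geq\nu(\omega)/p$ for all $\omega\in\Omega_K$;
\item if $\nu(\omega)\geq0$, then $\Res_\nu(C\omega)=C(\Res_\nu\omega)$;
\item if $v$ is the valuation of a prime divisor $E$ on a normal model and $\sigma$ has weight $m$, then $v(\sigma)=\ord_E(\sigma)+m$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:min}, the derivations $t_i\,\partial/\partial t_i$ do not decrease values. This gives the inequality in (1). Applying it to two choices of the $t_i$, in both directions, gives the independence. Items (2) and (3) follow from \eqref{eq:min} and \eqref{eq:cartier}. For (3), note that a term $c_I^pt^I$ can have value zero only if its first $\rho$ exponents vanish. In (4), $t_1$ is a uniformizer and $dt_1\wedge\dots\wedge dt_n$ generates the canonical sheaf at the generic point of $E$.
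\end{proof}

We will use local uniformization in the following form.

\begin{theorem}[{\cite[Theorem 1.1]{KK}}]\label{thm:KK}
Let $\nu$ be an Abhyankar valuation, and fix finitely many non-zero elements of its valuation ring. There are a model of $K$ on which the centre of $\nu$ is a smooth point, and a regular system of parameters at that point, such that each of the given elements is a unit times a monomial in these parameters.
\end{theorem}

\begin{lemma}\label{lem:approx}
Let $\sigma\neq0$ be a form of weight $m$, let $f_1,\dots,f_l\in K^*$ and let $\xi_1,\dots,\xi_l\in\bR$. If the inequality $v(\sigma)\geq\sum_j\xi_j\,v(f_j)$ holds for all divisorial valuations $v$, then it holds for all Abhyankar valuations.
\end{lemma}
\begin{proof}
Fix an Abhyankar valuation $\nu$ and write $\sigma=f\varpi^m$. By Theorem \ref{thm:KK}, we may assume that $f$, the $f_j$ and the $t_i$ are units times Laurent monomials in regular parameters $z_1,\dots,z_c$ at the centre of $\nu$. The sheaf of top forms with logarithmic poles along $z_1\cdots z_c=0$ has a local generator
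\[ \varpi'=\dlog z_1\wedge\dots\wedge\dlog z_c\wedge dy_{c+1}\wedge\dots\wedge dy_n, \]
with the $y_i$ regular. We have $\varpi=h\varpi'$ with $h$ regular. Both $\nu(h)$ and $\nu(\varpi')$ are non-negative, and their sum is $\nu(\varpi)=0$, so $h$ is a unit.

Let $v_i$ be the valuation of the divisor $z_i=0$. We obtain
\[ \nu(\sigma)=\sum_i\nu(z_i)\,v_i(\sigma),\qquad \nu(f_j)=\sum_i\nu(z_i)\,v_i(f_j). \]
Since $\nu(z_i)>0$, the statement follows.
\end{proof}

\subsection{Logarithmic forms}\label{sec:log}

Valuative definitions of logarithmic invariants go back to Luo \cite{Luo}. We use the following one.

\begin{definition}
A form $\sigma$ of weight $m$ is \emph{logarithmic} if it is regular on $V$ and $v(\sigma)\geq0$ for every divisorial valuation $v$. We denote the space of these forms by $S_m$, so that $\oP_m(V)=\dim S_m$.
\end{definition}

By a \emph{compactification} of $V$ we mean a normal projective variety $X$ containing $V$ as a dense open subset, whose reduced complement $D$ is a divisor. Clearly $S_m\subseteq H^0(X,m(K_X+D))$. By Lemma \ref{lem:basic}(1), equality holds if $X$ is smooth and $D$ has simple normal crossings. The same lemma shows that the condition $v(\sigma)\geq0$ is automatic for a regular form when $v$ has a centre on $V$.

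\begin{lemma}\label{lem:model}
Let $V\to A$ be a morphism to a projective variety. It extends to a compactification $(X,D)$ such that $S_m=H^0(X,m(K_X+D))$ for $m=1,2$.
\end{lemma}
\begin{proof}
A divisorial valuation without centre on $V$ becomes a boundary divisor after blowing up its centre finitely many times \cite[Lemma 2.45]{KM}. Hence $S_m$ is the intersection of the spaces $H^0(X,m(K_X+D))$ over all compactifications. These spaces are finite dimensional and decrease when we pass to a higher compactification. Any two compactifications are dominated by a third, so the intersection is attained on every sufficiently high one. We choose one that also dominates the closure of the graph of $V\to A$.
\end{proof}

\subsection{Corners}\label{sec:corners}

From now on, $V$ has maximal Albanese dimension and enough functions. Let $A$ be the abelian quotient of $\Alb(V)$. Fix $(X,D)$ and $a\colon X\to A$ as in Lemma \ref{lem:model}, and set
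\[ Y\coloneqq a(X),\qquad g\coloneqq\dim A,\qquad d\coloneqq\dim Y,\qquad\rho\coloneqq n-d. \]
By the universal property, $Y$ lies in no translate of a proper abelian subvariety. The case $A=0$ is allowed throughout.

We trivialize line bundles on $A$ at the generic point of $Y$, and thereby view rational sections of their pullbacks as elements of $K$. This is well defined up to $k(Y)^*$. In particular, the value of such a section under a valuation trivial on $k(Y)$ is unambiguous. For $\beta\in\Pic^0(A)$ and a Weil divisor $L$ on $X$, we write $H^0(L+\beta)$ for $H^0(X,\cO_X(L)\otimes a^*\beta)$.

Each character of the toric part of $\Alb(V)$ gives a nowhere vanishing section on $V$ of the pullback of an element of $\Pic^0(A)$. Together with $k(Y)$, these sections generate the function field of the Albanese image of $V$. We can therefore choose $\rho$ of them, say $x_1,\dots,x_\rho$, which are algebraically independent over $k(Y)$. Then $K$ is finite over
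\[ K_\flat\coloneqq k(Y)(x_1,\dots,x_\rho). \]

\begin{definition}
Let $w\in\bR^\rho$ have $\bQ$-linearly independent coordinates. A \emph{corner of weight $w$} is an extension to $K$ of the monomial valuation of $K_\flat$ that is trivial on $k(Y)$ and takes the value $w_i$ on $x_i$.
\end{definition}

A corner $\nu$ is an Abhyankar valuation, and $K_\nu$ is finite over $k(Y)$. Each value of $\nu$ equals $\langle u,w\rangle$ for a unique $u\in\bQ^\rho$, which we call its \emph{exponent}.

\section{A lower bound for the second logarithmic plurigenus}\label{sec:ineq}

The following proposition constructs the forms that we need. Frobenius traces were combined with the Fourier--Mukai transform in \cite{HP,Zhang}, and the last step of the proof is the continuous generation argument of Pareschi and Popa \cite[Proposition 2.13]{PP}. Here the residue at a corner is what keeps the iterated trace from vanishing.

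\begin{proposition}\label{prop:lift}
Let $Z$ be an effective Weil divisor on $X$, let $H$ be an ample line bundle on $A$, and let $s$ be a section of $a^*H^{-1}$ on $V\setminus Z$. Let $\nu$ be a corner with $\nu(s)=0$, and let $\Sigma$ be a finite set of corners.

Then there are a dense open subset $U\subseteq\Pic^0(A)$ and an algebraic family of sections $\omega_\beta\in H^0(K_X+D+Z+\beta)$, for $\beta\in U$, such that:
\begin{enumerate}
\item $\nu(\omega_\beta)=0$;
\item $\nu'(\omega_\beta)\geq0$ for every $\nu'\in\Sigma$, with strict inequality if $\nu'(s)>0$;
\item $\Res_\nu\omega_\beta\in H^0(A,\cQ\otimes\beta)$ for a fixed coherent subsheaf $\cQ$ of the constant sheaf $\Omega_{K_\nu}$ on $Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first realize all residues by forms that are regular on the generic fibre of $V\to Y$. The ring $K_\flat\cdot\cO(V)$ is a domain which is finite over $K_\flat$, hence a field. It equals $K$ because $V$ has enough functions. For the same reason, there is a non-zero regular form $df_1\wedge\dots\wedge df_n$ on $V$. Thus
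\begin{equation}\label{eq:span}
H^0(V,\omega_V)\text{ spans }\Omega_K\text{ over }K_\flat .
\end{equation}
Given $\psi\in\Omega_K$ with $\nu(\psi)=0$, we may therefore find a non-zero $b\in k(Y)[x^{\pm1}]$ such that $b\psi$ is regular on the generic fibre. After dividing $b$ by its unique term of minimal value, we have $\nu(b-1)>0$. Then $b\psi$ and $\psi$ have the same residue.

We conclude that there are forms $\varphi_1,\dots,\varphi_l$, regular on the generic fibre, with $\nu(\varphi_i)=0$ and whose residues span $\Omega_{K_\nu}$ over $k(Y)$. Choose an effective divisor $B$ on $A$, not containing $Y$, such that the poles of the $\varphi_i$ on $V$ are bounded by $a^*B$.

Fix $j$ so large that $M\coloneqq H^j(-B)$ is ample, and that $\nu'(s^j\varphi_i)>0$ for all $i$ and all $\nu'\in\Sigma$ with $\nu'(s)>0$. For some $c>0$, each $s^j\varphi_i$ is a global section of
\[ \cO_X\big(K_X+c(D+Z)\big)\otimes a^*M^{-1}. \]
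Let $q=p^e\geq c$, and let $E$ be a prime divisor of multiplicity $\mu\geq0$ in $D+Z$. By Lemma \ref{lem:basic}, if $\ord_E\omega\geq-q\mu$, then $\ord_E(C^e\omega)+1\geq(1-q\mu)/q>-\mu$. Hence $\ord_E(C^e\omega)\geq-\mu$. We obtain an $\cO_A$-linear map
\[ \Phi\colon\cT\coloneqq(F^e_*M)^{\oplus l}\longrightarrow a_*\cO_X(K_X+D+Z),\qquad (h_i)\longmapsto\sum_iC^e(h_i\,s^j\varphi_i). \]

By Lemma \ref{lem:basic}(2), every local section $\omega$ of the image satisfies $\nu(\omega)\geq0$ and
\[ \nu'(\omega)\geq q^{-1}\min_i\nu'(s^j\varphi_i)\qquad(\nu'\in\Sigma). \]
The right-hand side is positive if $\nu'(s)>0$, and in any case it tends to zero as $e$ grows. The stalk of $a_*\cO_X(K_X+D+Z)$ at the generic point of $Y$ has finite dimension over $k(Y)$, so each $\nu'$ takes only finitely many values on it. Thus for $e\gg0$, all local sections of the image satisfy the inequalities in (2). We fix such an $e$.

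Let $\cQ$ be the image of $\Res_\nu\circ\,\Phi$. By Lemma \ref{lem:basic}(3), this map sends $(h_i)$ to
\[ C^e\Big(\bar s^{\,j}\sum_ih_i\Res_\nu\varphi_i\Big). \]
At the generic point of $Y$, the argument of $C^e$ runs through all of $\Omega_{K_\nu}$. Since $C$ is surjective, $\cQ\neq0$. Choose a surjection $\cQ\to k(y)$ onto the skyscraper sheaf of a closed point.

For all $\beta\in\Pic^0(A)$ and $i>0$, we have
\[ H^i(A,\cT\otimes\beta)=H^i(A,M\otimes\beta^q)^{\oplus l}=0, \]
because $M$ is ample. The Fourier--Mukai transform of $\cT\to k(y)$ is therefore a morphism from a vector bundle to a line bundle on $\Pic^0(A)$. Its fibre at $\beta$ is the evaluation map $H^0(A,\cT\otimes\beta)\to k(y)\otimes\beta$. This morphism is non-zero, since the transform is an equivalence \cite{Mukai}. So on some dense open set $U$, the vector bundle has a section whose image in the line bundle vanishes nowhere. Applying $\Phi$ to this section gives the family $\omega_\beta$. Its residues are non-zero, which proves (1).
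\end{proof}

\begin{lemma}\label{lem:s}
For each corner $\nu$, there are an ample line bundle $H$ on $A$ and a section $s$ of $a^*H^{-1}$ on $V$ with $\nu(s)=0$.
\end{lemma}
\begin{proof}
Each prime divisor of $V$ lies in the zero set of a non-zero regular function, because $\cO(V)$ has transcendence degree $n$. Given an ample $H_0$, we can therefore clear the poles of a rational section of $a^*H_0^{-1}$ and obtain a section $s_0\neq0$ on $V$. Let $u$ be the exponent of $\nu(s_0)$, and choose $N>0$ with $Nu\in\bZ^\rho$. Then $s=s_0^Nx^{-Nu}$ has value zero. The corresponding line bundle $H$ is numerically equivalent to $H_0^N$, hence ample.
\end{proof}

\begin{corollary}\label{cor:theta}
Let $\Sigma$ be a finite set of corners. For general $\beta\in\Pic^0(A)$, there is a section $\theta\in H^0(K_X+D+\beta)$ with $\nu(\theta)=0$ for all $\nu\in\Sigma$.
\end{corollary}
\begin{proof}
Apply Proposition \ref{prop:lift} to each $\nu\in\Sigma$, with $Z=0$ and with $s$ given by Lemma \ref{lem:s}. Then take a general linear combination of the resulting sections.
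\end{proof}

The next lemma accounts for the abelian directions. The idea of multiplying sections twisted by $\beta$ and by $-\beta$ comes from \cite{EL,CH}.

\begin{lemma}\label{lem:abelian}
For each corner $\nu$, the space $\Res_\nu(S_2)$ has dimension at least $g+1$.
\end{lemma}
\begin{proof}
The residue is defined on $S_2$ by Lemma \ref{lem:approx}. Take the family $\omega_\beta$ of Proposition \ref{prop:lift}, with $Z=0$ and with $s$ given by Lemma \ref{lem:s}. For $\beta\in U\cap(-U)$, the product $\omega_\beta\,\omega_{-\beta}$ lies in $H^0(2(K_X+D))=S_2$ and has non-zero residue. We obtain a morphism
\[ U\cap(-U)\longrightarrow\mathbb P(\Res_\nu(S_2)), \]
and it suffices to show that its fibres are finite.

Let $W$ be the normalization of $Y$ in $K_\nu$. Since $\cQ$ is coherent, there is a fixed divisor $P$ on $W$ such that each $\Res_\nu\omega_\beta$ is a section of $K_W+P+\beta$. Let $E_\beta\geq0$ be its divisor. The image of $\beta$ in $\mathbb P(\Res_\nu(S_2))$ determines $E_\beta+E_{-\beta}$, and hence determines $E_\beta$ up to finitely many choices. In turn, $E_\beta$ determines the pullback of $\beta$ to $W$. Finally, $\Pic^0(A)\to\Pic(W)$ has finite kernel, because $W$ is normal and projective and $\Alb(W)\to A$ is surjective.
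\end{proof}

In particular, $\ok(V)\geq0$. We set $r\coloneqq\max\{\ok(V)-d,0\}$ and turn to the toric directions.

\begin{lemma}\label{lem:rank}
For each corner $\nu$, the exponents of the values $\nu(\sigma)$, with $m\geq1$ and $0\neq\sigma\in S_m$, span a subspace of $\bQ^\rho$ of dimension at least $r$.
\end{lemma}
\begin{proof}
Let $K_0\subseteq K$ be the field of ratios of logarithmic forms of equal weight. Recall Abhyankar's inequality for an extension of valued fields: the increase in the rational rank of the value group, plus the transcendence degree of the residue extension, is at most the transcendence degree of the extension. It is an equality for $K/k$, hence for both $K/K_0$ and $K_0/k$. The residue field of $K_0$ has transcendence degree at most $d$, so $\nu(K_0^*)$ has rank at least $\ok(V)-d$. This group consists of differences of values of logarithmic forms.
\end{proof}

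\begin{proposition}\label{prop:toric}
There is a corner $\nu$ such that the kernel of $\Res_\nu$ on $S_2$ has dimension at least $r$.
\end{proposition}
\begin{proof}
We choose corners $\nu_1,\dots,\nu_{r+1}$, of weights $w_1,\dots,w_{r+1}\in\bR^\rho$, and forms $\sigma_i\in S_{m_i}$ for $1\leq i\leq r$, by induction. The corner $\nu_1$ is arbitrary. Suppose that $\nu_i$ has been chosen, with $i\leq r$. By Lemma \ref{lem:rank}, there is a form $\sigma_i$ such that the exponent $u_i$ of $\nu_i(\sigma_i)$ is not in the span of $u_1,\dots,u_{i-1}$. The open cone
\[ \{w\in\bR^\rho : \langle u_1,w\rangle<0,\ \dots,\ \langle u_i,w\rangle<0\} \]
is then non-empty, and we let $\nu_{i+1}$ be a corner whose weight lies in it.

By Corollary \ref{cor:theta}, there is a section $\theta\in H^0(K_X+D+\beta_0)$, for some $\beta_0$, with $\nu_i(\theta)=0$ for all $i$. Let $Z$ be the closure in $X$ of the zero divisor of $\theta|_V$. Choose $N>0$ such that all $Nu_i$ are integral, and set
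\[ f_i\coloneqq(\sigma_i/\theta^{m_i})^N\,x^{-Nu_i}. \]
This is a section on $V\setminus Z$ of the pullback of an element of $\Pic^0(A)$, and $\nu_i(f_i)=0$. For $j>i$, Lemma \ref{lem:approx} gives $\nu_j(\sigma_i)\geq0$, so
\[ \nu_j(f_i)=N\nu_j(\sigma_i)-N\langle u_i,w_j\rangle>0. \]

Let $s_i$ be given by Lemma \ref{lem:s} for $\nu_i$. We apply Proposition \ref{prop:lift} to the corner $\nu_i$ and the section $s_if_i^{N'}$, with $N'\gg0$, and multiply the result by $\theta$. For general $\beta$, this gives sections $\tau_1,\dots,\tau_r\in H^0(2(K_X+D)+\beta)$ such that
\[ \nu_i(\tau_i)=0,\qquad\nu_j(\tau_i)>0\quad\text{for } i<j\leq r+1. \]
They are linearly independent. Indeed, if $i$ is the largest index that occurs in a non-trivial linear combination, then this combination has value zero at $\nu_i$.

Set $\nu\coloneqq\nu_{r+1}$, and let $\cS\subseteq a_*\cO_X(2(K_X+D))$ be the subsheaf of sections of positive value at $\nu$. It is defined by a $k(Y)$-subspace of the generic stalk, so it is coherent. We have shown that $h^0(A,\cS\otimes\beta)\geq r$ for general $\beta$. By semicontinuity, $h^0(A,\cS)\geq r$. By our choice of $X$, the space $H^0(A,\cS)$ is the kernel of $\Res_\nu$ on $S_2$.
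\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
In characteristic $p$, Lemma \ref{lem:abelian} and Proposition \ref{prop:toric} give
\begin{equation}\label{eq:main}
\oP_2(V)\geq\max\{\ok(V)-d,0\}+g+1.
\end{equation}
Since $g\geq d$, the theorem follows.

In characteristic zero, choose a simple normal crossing compactification of $V$. Spread it out over a finitely generated $\bZ$-algebra, together with the Albanese morphism and finitely many regular functions that generate $k(V)$. By generic base change, a general closed geometric fibre $V'$ satisfies our hypotheses and $\oP_2(V')=\oP_2(V)$. Hence $\oP_2(V)\geq1$. Now also spread out finitely many logarithmic forms whose ratios generate a field of transcendence degree $\ok(V)$. For a general such fibre we then have $\ok(V')\geq\ok(V)$, and the inequality for $V'$ implies the one for $V$.
\end{proof}

\begin{example}\label{ex:sharp}
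Assume that $p\neq2$. Let $2\leq c\leq n$, set $\ell\coloneqq1+x_1+\dots+x_c$, and consider the smooth affine variety
\[ V\coloneqq\{y^2=x_1x_2\,\ell\}\subseteq\mathbb A^1\times\Gm^n. \]
The form $\theta=\dlog x_1\wedge\dots\wedge\dlog x_n$ vanishes to order one along $y=0$ and nowhere else. The regular forms of weight two are thus $(\varphi/\ell+\psi/y)\theta^2$, with $\varphi,\psi\in k[x^{\pm1}]$. If such a form is logarithmic, then so are both summands, by the involution $y\mapsto-y$.

Let $\nu$ extend a monomial valuation of $k(x)$ with $\bQ$-independent weights. The values of the $x_i$ generate a subgroup of index at most two in the value group. This index is prime to $p$, so $\nu(\theta)=0$. Lemma \ref{lem:approx} then gives $\nu(\varphi)\geq\nu(\ell)$ and $\nu(\psi)\geq\nu(y)$ for all such $\nu$. If $\Delta$ denotes the Newton polytope of $\ell$, this means that $\varphi$ is supported in $\Delta$, and $\psi$ in $\frac12(e_1+e_2+\Delta)$. The latter polytope has no lattice points, so $\oP_2(V)\leq c+1$. The same computation in weight one gives $\oP_1(V)=1$.

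Conversely, for $i\leq c$ the form $x_i\theta/\ell$ is obtained from $\theta$ by replacing $\dlog x_i$ with $\dlog\ell$. Hence $\theta^2$ and the $x_i\theta^2/\ell$ are logarithmic, and $\ok(V)\geq c$. By Theorem \ref{thm:ineq},
\[ \oP_1(V)=1,\qquad\oP_2(V)=c+1,\qquad\ok(V)=c. \]
For $\ok=0$, equality in Theorem \ref{thm:ineq} is attained by $\Gm^n$. For $\ok=1$, it is attained by the product of $\Gm^{n-1}$ and a once-punctured elliptic curve.
\end{example}

\section{Varieties with second logarithmic plurigenus one}\label{sec:char}

We keep the notation of Section \ref{sec:corners} and assume that $\oP_2(V)=1$. By \eqref{eq:main}, we have $A=0$ and $\ok(V)=0$. Thus $\Alb(V)$ is a torus, $\rho=n$, and $x_1,\dots,x_n$ are algebraically independent units on $V$.

By Corollary \ref{cor:theta}, there is a non-zero $\theta\in S_1$. Since $\ok(V)=0$, we have $S_m=k\,\theta^m$ for all $m$. The same corollary then shows that $\nu(\theta)=0$ for every corner $\nu$.

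\begin{definition}
A regular form $\sigma$ on $V$ is \emph{twisted logarithmic} if there is a vector $\xi\in\bR^n$ such that
\[ v(\sigma)\geq\langle\xi,v(x)\rangle \]
for every divisorial valuation $v$, where $v(x)\coloneqq(v(x_1),\dots,v(x_n))$.
\end{definition}

The next proof uses that the forms $C^e(x^u\varphi)$, with $0\leq u_i<p^e$, stay in a finite dimensional space. This mechanism is familiar from Christol's theorem on algebraic power series; see \cite{Christol,Bridy}.

\begin{proposition}\label{prop:generate}
The twisted logarithmic forms span $\Omega_K$ over $k(x)$.
\end{proposition}
\begin{proof}
Let $\Omega'\subsetneq\Omega_K$ be a proper $k(x)$-subspace. We will find a twisted logarithmic form outside it. By \eqref{eq:span}, there are regular forms $\varphi_1,\dots,\varphi_l$ on $V$ that span $\Omega_K$ over $k(x)$.

For $q=p^e$, the monomials $x^u$ with $u\in\{0,\dots,q-1\}^n$ are a basis of $k(x)$ over $k(x)^q$. Since $C^e$ is surjective, the forms $C^e(x^u\varphi_i)$ span $\Omega_K$ over $k(x)$. For each $e$, choose one of them outside $\Omega'$, say
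\[ \sigma_e=C^e(x^{u_e}\varphi_{i_e}). \]
After passing to a subsequence, $u_e/p^e$ converges to some $\xi\in[0,1]^n$. The forms $\sigma_e$ are regular on $V$, and Lemma \ref{lem:basic}(2) gives
\begin{equation}\label{eq:limit}
v(\sigma_e)\geq\langle u_e/p^e,v(x)\rangle+p^{-e}\min_iv(\varphi_i)
\end{equation}
for every divisorial $v$. Applying this to the components of $D$, we see that all the $\sigma_e$ lie in one finite dimensional space $E=H^0(K_X+cD)$.

Each inequality $v(\sigma)\geq\langle\xi,v(x)\rangle$ defines a linear subspace of $E$. The intersection of all these subspaces is therefore defined by finitely many $v$. For each of these, the right-hand side of \eqref{eq:limit} tends to $\langle\xi,v(x)\rangle$, and the left-hand side is an integer. So $v(\sigma_e)\geq\langle\xi,v(x)\rangle$ for large $e$ in our subsequence. For such $e$, the form $\sigma_e$ is twisted logarithmic.
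\end{proof}

\begin{lemma}\label{lem:radical}
If $\sigma\neq0$ is twisted logarithmic, then some positive power of $\sigma/\theta$ is a constant multiple of a Laurent monomial in $x_1,\dots,x_n$.
\end{lemma}
\begin{proof}
Let $\xi$ be as in the definition. Fix a corner $\nu$, let $u\in\bQ^n$ be the exponent of $\nu(\sigma)$, and choose $N>0$ with $Nu\in\bZ^n$. We claim that $\xi=u$.

Suppose not. Then there is a corner $\nu'$ whose weight $w'$ satisfies $\langle\xi-u,w'\rangle>0$. Let $Z$ be the closure of the zero divisor of $\theta|_V$. The function $s=(\sigma/\theta)^Nx^{-Nu}$ is regular on $V\setminus Z$ and satisfies $\nu(s)=0$. By Lemma \ref{lem:approx},
\[ \nu'(s)\geq N\langle\xi-u,w'\rangle>0. \]
Proposition \ref{prop:lift} gives a form $\omega\in H^0(K_X+D+Z)$ with $\nu(\omega)=0$ and $\nu'(\omega)>0$. Then $\theta\omega$ and $\theta^2$ are linearly independent elements of $S_2$, a contradiction.

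Hence $\xi=u$, and the form $\sigma^Nx^{-Nu}$ is logarithmic. It therefore lies in $S_N=k\,\theta^N$.
\end{proof}

\begin{corollary}\label{cor:birational}
There are units $z_1,\dots,z_n$ on $V$ such that $K=k(z_1,\dots,z_n)$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:generate} and Lemma \ref{lem:radical}, the field $K$ is spanned over $k(x)$ by finitely many functions, each of which has a power that is a constant multiple of a monomial. These functions are units on $V$. Together with the $x_i$, they generate a subgroup of $K^*/k^*$ of rank $n$. This subgroup is torsion-free because $k$ is algebraically closed. Take $z_1,\dots,z_n$ to be lifts of a basis.
\end{proof}

We can now finish the proof.

\begin{proof}[Proof of Theorems \ref{thm:char} and \ref{thm:affine}]
Corollary \ref{cor:birational} gives a birational morphism $\pi\colon V\to T\coloneqq\Gm^n$. The form $\dlog z_1\wedge\dots\wedge\dlog z_n$ is non-zero and logarithmic, so we may take it to be $\theta$. It vanishes along every $\pi$-exceptional divisor.

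We claim that the valuation of every prime divisor $\Gamma=\{h=0\}\subseteq T$ has a centre on $V$. Suppose not. Then every component of the zero divisor of $h$ on $V$ is $\pi$-exceptional. Since $\Gamma$ is generically smooth, there is an index $i$ such that
\[ f\coloneqq\frac{z_i}{h}\,\frac{\partial h}{\partial z_i} \]
has a pole along $\Gamma$. In particular, $f$ is not constant. The form $f\theta$ is obtained from $\theta$ by replacing $\dlog z_i$ with $\dlog h$. By Lemma \ref{lem:basic}(1), it has non-negative value at every divisorial valuation. On $V$, it has at most simple poles, and only along divisors where $h$ vanishes. Since $\theta$ vanishes along these divisors, $f\theta^2$ lies in $S_2$. This contradicts $\oP_2(V)=1$ and proves the claim.

It follows that $\pi^{-1}$ is defined on an open set $T^\circ\subseteq T$ whose complement has codimension at least two. The separated birational morphism $\pi^{-1}(T^\circ)\to T^\circ$ has a section, so it is an isomorphism. In particular,
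\[ \cO(T)\subseteq\cO(V)\subseteq\cO(T^\circ)=\cO(T). \]
The character group of the torus $\Alb(V)$ is $\cO(V)^*/k^*$, so $\pi$ is the Albanese morphism. This proves Theorem \ref{thm:char}.

If $V$ is affine, the equality $\cO(V)=\cO(T)$ shows that $\pi$ is an isomorphism. Conversely, $\oP_2(\Gm^n)=1$, as one sees on the compactification $(\mathbb P^1)^n$. This proves Theorem \ref{thm:affine}.
\end{proof}

\begin{remark}
Theorem \ref{thm:affine} now holds over every algebraically closed field: in characteristic zero, it follows from the complex case \cite{BT} by the Lefschetz principle.
\end{remark}

\end{document}
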